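\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bt}{\mathbf{t}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
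\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The Abelian/non-Abelian Correspondence for Flag Bundles]{A Short Proof of the Abelian/non-Abelian Correspondence for Flag Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Coates--Lutz--Shafi that an explicit hypergeometric series lies on the Euler-twisted Givental cone of a split partial flag bundle. The proof uses only virtual localization, the Quantum Riemann--Roch theorem, and the ruling of Givental's cone. It assumes no earlier mirror theorem and needs neither quasimaps nor a comparison with the Abelian quotient. The main point is that, after a shift of the equivariant parameters, Givental's recursion relation reduces to the divisibility of an antisymmetric polynomial by the Vandermonde determinant.
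\end{abstract}

\maketitle

\section{Introduction}

A mirror theorem computes genus-zero Gromov--Witten invariants of a variety by exhibiting an explicit series, called an $I$-function, on its Givental cone. Coates, Lutz and Shafi~\cite{CLS} obtained such a theorem for the blow-up of a smooth projective variety $X$ in a complete intersection of convex line bundles. They realise the blow-up as a zero locus in a Grassmann bundle, and their main result is a mirror theorem for the twisted theory of partial flag bundles. Their proof starts from the mirror theorems of Brown~\cite{Brown} and Oh~\cite{Oh}. Here we give a direct proof, which does not assume a mirror theorem even for projective space.

Let $E \to X$ be a direct sum of line bundles. A partial flag bundle $\Fl(E)$ is a GIT quotient by a product $G$ of general linear groups, and the corresponding quotient by a maximal torus $T \subset G$ is a toric bundle $\Fl(E)_T$. A representation $V$ of $G$ gives vector bundles $V^G \to \Fl(E)$ and $V^T \to \Fl(E)_T$. Twisting by their equivariant Euler classes, with parameter $\mu$, gives cones $\cL_{V^G_\mu}$ and $\cL_{V^T_\mu}$. The two series in the following statement are written out in Definition~\ref{def:I}.

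\begin{theorem}[{\cite[Theorems~1.2 and~1.11]{CLS}}] \label{thm:main}
For any $X$, $E$ and $V$ as above:
\begin{enumerate}
\item the twisted Brown $I$-function $I_{V^T_\mu}(t,\tau,z)$ lies on $\cL_{V^T_\mu}$, satisfies the Divisor Equation, and is Weyl-invariant when $t$ is;
\item its Givental--Martin modification $I_{\GM}(t,\tau,z)$ lies on $\cL_{V^G_\mu}$, for all $t \in H^2(\Fl(E))$ and $\tau \in H^\bullet(X)$.
\end{enumerate}
\end{theorem}

\noindent No positivity is assumed. We absorb the customary sign change $z \mapsto -z$ into the definition of the cones, and as usual the coordinates of $t$ and $\tau$ are formal variables. The proof also allows $V^G$ to be tensored with a line bundle from $X$: see Corollary~\ref{cor:twisted}.

We first prove an untwisted statement, Theorem~\ref{thm:P}, in which the divisor class $t$ is replaced by an arbitrary symmetric function of the tautological Chern roots. The twisted statement follows from one choice of this function. By localization with respect to the torus that scales the summands of $E$, a series lies on the cone if its restrictions to the fixed sections have the correct expansion at $z=0$ and have simple poles elsewhere, with residues given by a recursion relation. The condition at $z=0$ follows from the Quantum Riemann--Roch theorem on $X$.

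The recursion is where flag bundles are harder than toric bundles. The individual terms of the $I$-function have multiple poles, and poles in the wrong places, and these have to cancel (see~\S\ref{sec:example}). The poles lie on hyperplanes $x_a - x_b + kz = 0$, where the $x_a$ are the equivariant Chern roots of $E^\vee$. For $k=0$ the cancellation is evident, because the $I$-function is symmetric in the Chern roots of each tautological bundle. We observe that the substitution $x_a \mapsto x_a + kz$ takes a sum of this kind to an explicit multiple of another such sum. So the case $k=0$ gives the cancellation, and also the residue, for every $k$. This argument is in \S\ref{sec:poles}.

\subsection*{Connection to Earlier Work}
The Abelian/non-Abelian Correspondence was formulated and proved for flag manifolds in~\cite{BCFK,CFKS}. There are two earlier routes to flag bundles. Oh~\cite{Oh}, on whom~\cite{CLS} rely, characterises points of the cone by an initial condition, a recursion and a polynomiality condition, and constructs new moduli spaces of quasimaps to verify the last of these. Ciocan-Fontanine and Koto~\cite{CFKoto}, following Iritani and Koto~\cite{IK}, embed $\Fl(E)$ as a zero locus in a trivial flag bundle. They compare that bundle with its Abelian quotient, using localization together with the main theorem of~\cite{CFKS}, and then prove a twisted mirror theorem for the Abelian quotient. Their result covers non-split $E$, which ours does not. Our argument keeps only localization and Quantum Riemann--Roch from these routes, and it reproves Oh's theorem along the way. In quantum $K$-theory, Yan~\cite{Yan} treats flag manifolds by localization, and controls the poles by enlarging the torus on the Abelian quotient and studying broken orbits.

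Most of our ingredients are known. The criterion in Proposition~\ref{prop:criterion} is that of Givental~\cite{Givental1996} and Brown~\cite[Theorem~2]{Brown}. Lemma~\ref{lem:flow} comes from~\cite{CG,CCIT}; see also~\cite{Givental2016}. We include proofs of both. The use of such operators to check the condition at $z=0$ follows Givental's work in $K$-theory~\cite{GiventalIV,GY}. Inserting a general symmetric function is the idea behind the big $I$-functions of Ciocan-Fontanine and Kim~\cite{CFKim}. The identity \eqref{eq:shift} is an elementary form of the shift operators of Okounkov and Pandharipande, which Iritani~\cite{Iritani} used to prove the toric mirror theorem. The step that we believe to be new is the deduction of the non-Abelian recursion from this identity and the case $k=0$.

\section{Flag Bundles and Their $I$-Functions}

\subsection{Notation}
Fix a smooth projective variety $X$, a sum of line bundles $E = L_1 \oplus \dots \oplus L_n$ on $X$, and integers $0 < r_1 < \dots < r_\ell < r_{\ell+1} = n$. Let $\pi \colon Y = \Fl(E) \to X$ be the bundle of flags $S_1 \subset \dots \subset S_\ell \subset E$ with $S_i$ of rank $r_i$. We usually omit $\pi^*$. For $i \le \ell$ let $H_{i,1}, \dots, H_{i,r_i}$ be the Chern roots of $S_i^\vee$, and let $H_{\ell+1,a} = c_1(L_a^\vee)$. The Weyl group $W$ of $G = \prod_{i \le \ell} \GL_{r_i}(\CC)$ permutes the entries in each of the first $\ell$ rows of the array $(H_{i,j})$. We write the Novikov variable of $Y$ as $Q^\beta = Q^{\pi_* \beta} \prod_i q_i^{\langle c_1(S_i^\vee), \beta\rangle}$, so that $q_1, \dots, q_\ell$ correspond to the Schubert lines in a fibre.

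Let $\fh = H^2(X) \oplus \bigoplus_{i \le \ell,\, j} \CC H_{i,j}$, so that $\fh^W = H^2(Y)$. Call a bundle on $Y$ \emph{tautological} if it is a direct sum of bundles $V^G \otimes \pi^* L$, with $V$ a representation of $G$ and $L$ a line bundle. The Chern roots of such a bundle, read off from the weights of the representations, form a $W$-invariant list of elements of $\fh$.

A \emph{degree} is a pair $\bd = (D,d)$, where $D$ is an effective curve class on $X$ and $d = (d_{i,j})$ is an integer array, of the same shape as $(H_{i,j})$, with $d_{\ell+1,a} = \langle c_1(L_a^\vee), D\rangle$. It pairs with $\fh$ by $\langle H_{i,j}, \bd \rangle = d_{i,j}$ and $\langle \rho, \bd\rangle = \langle \rho, D\rangle$ for $\rho \in H^2(X)$. We put $q^{|d|} = \prod_{i \le \ell} q_i^{\sum_j d_{i,j}}$.

\subsection{The $I$-functions}
For $m \in \ZZ$ let
\[
(u)_m = \frac{\prod_{c=-\infty}^{m} (u+cz)}{\prod_{c=-\infty}^{0} (u+cz)}.
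\]
These rational functions satisfy
\begin{equation} \label{eq:cocycle}
(u)_{m+m'} = (u)_m \, (u+mz)_{m'}, \qquad\qquad (u)_m \, (-u)_{-m} = (-1)^m \, \frac{u+mz}{u}.
\end{equation}
For an integer array $d$, set
\[
h_d = \prod_{i=1}^{\ell} \frac{\prod_{j \ne j'} (H_{i,j} - H_{i,j'})_{d_{i,j} - d_{i,j'}}}{\prod_{j, j'} (H_{i,j} - H_{i+1,j'})_{d_{i,j} - d_{i+1,j'}}}.
\]

Let $J = \sum_D Q^D J_D(\tau,z)$ be a family of points on the cone $\cL_X$, which is recalled in \S\ref{sec:formalism}, whose coefficients are Laurent polynomials in $z$. We assume that $J$ satisfies the \emph{Divisor Equation}: the parameters $\tau$ include linear coordinates on $H^2(X)$, and
\begin{equation} \label{eq:divisor}
z \partial_\rho J_D = \big(\rho + \langle \rho, D\rangle z\big) J_D \qquad \text{for $\rho \in H^2(X)$.}
\end{equation}
The main example is the $J$-function $J_X(\tau,z) = z + \tau + O(z^{-1})$, with $\tau \in H^\bullet(X)$.

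\begin{definition} \label{def:I}
For $t \in \fh^W$ and a tautological bundle $F$, let
\begin{equation} \label{eq:IF}
I^F = \sum_{\bd} Q^D q^{|d|} \, e^{t/z + \langle t, \bd\rangle} \, J_D \, h_d \prod_{f} (f+\mu)_{\langle f, \bd\rangle},
\end{equation}
where $f$ runs over the Chern roots of $F$ and denominators involving $\mu$ are expanded in powers of $1/\mu$. When $J = J_X$ and $F = V^G$ this is the \emph{Givental--Martin modification} $I_{\GM}$ of~\cite[\S5.2]{CLS}. The \emph{twisted Brown $I$-function} $I_{V^T_\mu}$ is given by the same formula as $I_{\GM}$ with the numerator of $h_d$ omitted and $Q^D q^{|d|}$ replaced by $Q^{\bd}$. In that case $\fh$ is identified with $H^2(\Fl(E)_T)$, $\bd$ is a curve class on $\Fl(E)_T$, and $t \in \fh$.
\end{definition}

\begin{definition}
Let $P \in \mathrm{Sym}(\fh)^W[z][\![s]\!]$ vanish at $s=0$, where $s$ is a finite list of new variables. Write $P_\bd$ for the result of substituting $\xi + \langle \xi, \bd\rangle z$ for each $\xi \in \fh$ in $P$, and set
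\[
I_P = \sum_{\bd} Q^D q^{|d|} \, J_D \, h_d \, e^{P_\bd/z}.
\]
\end{definition}

Oh's $I$-function is the case $J = J_X$, $P = t$. To evaluate $I^F$ or $I_P$ one first sums over each $W$-orbit of arrays, treating the $H_{i,j}$ as indeterminates, and then applies the following lemma.

\begin{lemma} \label{lem:orbit}
Let $d$ run over a $W$-orbit, and let $\phi_d$ be polynomials in the $H_{i,j}$ that depend $W$-equivariantly on $d$. Then $\sum_d \phi_d h_d$ is a $W$-invariant polynomial divided by a $W$-invariant product of factors $H_{i,j} - H_{i+1,j'} + cz$ with $c \ge 1$.
\end{lemma}

\begin{proof}
By \eqref{eq:cocycle}, multiplying the sum by a suitable invariant product of such factors gives an invariant function $A/\omega$, where $A$ is a polynomial and $\omega = \prod_{i \le \ell} \prod_{j<j'} (H_{i,j} - H_{i,j'})$. Then $A$ is anti-invariant, so it is divisible by $\omega$.
\end{proof}

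\subsection{Restriction to the fixed sections} \label{sec:fixed}
Let $\TT = (\CC^\times)^n$ act on $Y$ by scaling the summands of $E$. Write $\bar{x}_a = c_1(L_a^\vee)$ and $x_a = c_1^\TT(L_a^\vee) = \lambda_a + \bar{x}_a$, and let $\KK = \CC(\lambda_1, \dots, \lambda_n)$. Reading the $H_{i,j}$ as equivariant Chern roots, with $H_{\ell+1,a} = x_a$ in $h_d$, gives a lift $I_P^\TT$ of $I_P$. By Lemma~\ref{lem:orbit} its coefficients lie in $H^\bullet_\TT(Y)(\!(z^{-1})\!)$.

The fixed locus of $\TT$ is a disjoint union of sections $\iota_\alpha \colon X \to Y$. They are indexed by chains $\alpha = (A_1 \subset \dots \subset A_{\ell+1} = \{1, \dots, n\})$ with $|A_i| = r_i$, and $\iota_\alpha^* S_i = \bigoplus_{a \in A_i} L_a$. The normal bundle $N_\alpha$ is a sum of line bundles $L_a^\vee \otimes L_b$, with Chern roots
\[
\Delta_\alpha = \{ x_a - x_b : \text{$a \in A_i$ and $b \in A_{i+1} \setminus A_i$ for some $i \le \ell$} \}.
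\]
Given $\alpha$, we label the entries in row $i$ of an array by the elements of $A_i$. Restriction along $\iota_\alpha$ is then the substitution $H_{i,a} = x_a$. Put $\nu_{i,a} = d_{i,a} - d_{i+1,a}$. The substitution kills $h_d$ if some $\nu_{i,a}$ is negative, and otherwise gives
\begin{equation} \label{eq:halpha}
h_d^\alpha = \prod_{i=1}^{\ell} \prod_{a \in A_i} \frac{1}{\nu_{i,a}! \, z^{\nu_{i,a}}} \cdot
\frac{\prod_{b \in A_i \setminus \{a\}} (x_a - x_b)_{d_{i,a} - d_{i,b}}}{\prod_{b \in A_{i+1} \setminus \{a\}} (x_a - x_b)_{d_{i,a} - d_{i+1,b}}}.
\end{equation}
Since $d_{i,a} = d_{\ell+1,a} + \nu_{i,a} + \dots + \nu_{\ell,a}$, we also have
\begin{equation} \label{eq:novikov}
Q^D q^{|d|} = Q^{\iota_{\alpha *} D} \prod_{i,a} q_{i,a}^{\nu_{i,a}}, \qquad \text{where } q_{i,a} = \prod_{i' \le i \,:\, a \in A_{i'}} q_{i'}.
\end{equation}
Restriction to the fixed locus is injective on $H^\bullet_\TT(Y)$. It follows that only effective classes occur in our series, and that finitely many orbits contribute to each class.

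\section{Givental's Formalism} \label{sec:formalism}

\subsection{The cones}
Let $M$ be a smooth projective variety. We work with power series in the Novikov variable and finitely many other variables, over $\CC$ or $\KK$, with the usual sign rule for odd classes. The \emph{order} of $Q^\beta$ is the degree of $\beta$ with respect to a fixed ample line bundle, and the other variables have order one. Conditions on the dependence on $z$ are imposed on each coefficient separately.

Let $\cH_+$ be the space of $H^\bullet(M)$-valued series that are polynomial in $z$. The cone $\cL_M$ consists of the points
\begin{equation} \label{eq:cone}
\cJ(\bt) = z + \bt(z) + \sum_{p, \beta} \frac{Q^\beta}{p!} \, \ev_{0*} \left( \frac{\prod_{i=1}^p \ev_i^* \bt(-\psi_i)}{z - \psi_0} \cap [M_{0,1+p,\beta}]^{\mathrm{vir}} \right),
\end{equation}
where $\bt \in \cH_+$ has positive order and $1/(z-\psi_0)$ is expanded at $z = \infty$. The same formula in equivariant cohomology defines $\cL_Y^\TT$.

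To twist by a bundle $F$ and an invertible multiplicative class $\bc$, one inserts $\bc(F_{0,1+p,\beta} - \ev_0^* F)$ into \eqref{eq:cone}, where $F_{0,1+p,\beta}$ is the derived pushforward of $F$ from the universal curve. Non-equivariant $\psi$-classes are nilpotent, so here we may allow $\bt$ to be a power series in $z$. We use the classes $\be_\kappa(F) = \prod_f (\kappa + f)$ and $\bc_\epsilon(F) = \prod_f (1 + \epsilon f)$ and their inverses, and we write $\cL_{F_\mu}$ for the $(F, \be_\mu)$-twisted cone. The virtual bundle $F_{0,1+p,\beta} - \ev_0^* F$ has rank $\langle c_1(F), \beta\rangle$, so the substitution
\begin{equation} \label{eq:rescale}
\epsilon = 1/\kappa, \qquad Q^\beta \mapsto \kappa^{\pm \langle c_1(F), \beta\rangle} Q^\beta
\end{equation}
turns the $(F, \bc_\epsilon^{\pm 1})$-twisted theory into the $(F, \be_\kappa^{\pm 1})$-twisted theory.

Apart from the virtual localization formula~\cite{GP}, we need two general theorems.

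\begin{theorem}[{\cite{Givental2004}, \cite[Appendix~B]{CCIT}}] \label{thm:ruling}
The tangent space $T_\bff$ to $\cL_M$ at a point $\bff$ contains $z^{-1} \bff$. It equals $\mathsf{S}(\sigma) \cH_+$ for some $H^\bullet(M)$-valued series $\sigma$ of positive order. Here $\mathsf{S}$ is the fundamental solution $\mathsf{S}(\sigma) \phi = \partial_\phi J_M(\sigma,z)$ of the quantum differential equation $z \partial_\phi \mathsf{S} = \mathsf{S} \circ (\phi \, \star_\sigma)$.
\end{theorem}

With $B_m$ the Bernoulli numbers, $B_1 = -\frac12$, let
\[
g_\epsilon(\xi) = \sum_{\substack{l, m \ge 0 \\ l+m \ge 2}} (l+m-2)! \, \epsilon^{l+m-1} \frac{(-\xi)^l}{l!} \frac{B_m z^m}{m!} \ \in \ \epsilon \, \CC[\xi,z][\![\epsilon]\!].
\]
The difference equation for Bernoulli polynomials gives $g_\epsilon(\xi) - g_\epsilon(\xi - z) = z \log(1 + \epsilon \xi)$. Hence, as power series in $\epsilon$,
\begin{equation} \label{eq:g}
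e^{g_\epsilon(\xi + mz)/z} \, e^{-g_\epsilon(\xi)/z} = \epsilon^m (\epsilon^{-1} + \xi)_m \qquad \text{for all $m \in \ZZ$.}
\end{equation}

\begin{theorem}[{Quantum Riemann--Roch \cite[Corollary~4]{CG}}] \label{thm:QRR}
Multiplication by $\prod_f e^{\mp g_\epsilon(f)/z}$, where $f$ runs over the Chern roots of $F$, takes $\cL_M$ to the $(F, \bc_\epsilon^{\pm 1})$-twisted cone. For several simultaneous twists one takes the product of the corresponding factors.
\end{theorem}

\subsection{Differential operators}

\begin{lemma} \label{lem:flow}
Let $\bff \in \cL_M$ depend on variables $u$, and let $\partial$ be a list of commuting derivations of the form $\partial/\partial u_i$ or $u_i \, \partial/\partial u_i$. Let $R$ be a power series in new variables $s$ that vanishes at $s=0$, and whose coefficients are polynomials in $z\partial$ and $z$. Then $e^{R/z} \bff \in \cL_M$.
\end{lemma}

\begin{proof}
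Let $\theta = \sum_i s_i \, \partial/\partial s_i$ and $\cD = z^{-1} \theta(R)$. By Theorem~\ref{thm:ruling} and the quantum differential equation, each tangent space to $\cL_M$ is preserved by $z$ and by the operators $z\partial$. So $\cD \bff' \in T_{\bff'}$ for every $\bff' \in \cL_M$.

The cone is the zero set of $\cE(\bff') = \bff' - \cJ([\bff']_+ - z)$, where $[\,\cdot\,]_+$ is the polynomial part in $z$. Let $\bff_1 = e^{R/z} \bff$, so that $\theta \bff_1 = \cD \bff_1$. Suppose that $\cE(\bff_1) \equiv 0$ modulo $(s)^N$, which is true for $N=1$. Then $\bff_2 = \bff_1 - \cE(\bff_1)$ lies on $\cL_M$ and agrees with $\bff_1$ modulo $(s)^N$. As $\cD$ vanishes at $s=0$,
\[
\theta \, \cE(\bff_1) = d_{\bff_1} \cE (\cD \bff_1) \equiv d_{\bff_2} \cE (\cD \bff_2) = 0 \mod (s)^{N+1}.
\]
Thus $\cE(\bff_1) \equiv 0$ modulo $(s)^{N+1}$, and the lemma follows by induction.
\end{proof}

\section{The Equivariant Cone}

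Let $\cL_\alpha$ be the cone of $X$ twisted by the inverse $\TT$-equivariant Euler class of $N_\alpha$, with $Q^D$ replaced by $Q^{\iota_{\alpha *} D}$.

Given $\chi = x_a - x_b$ with $a \ne b$, we use a prime to denote the effect of exchanging $a$ and $b$. Thus $\Delta_{\alpha'} = \{w' : w \in \Delta_\alpha\}$, and $w' = w - c_w \chi$ for integers $c_w$, with $c_\chi = 2$. If $\chi \in \Delta_\alpha$ then $\chi \notin \Delta_{\alpha'}$, and in each fibre of $\pi$ the fixed points $\alpha$ and $\alpha'$ are joined by an invariant $\PP^1$. This curve has tangent weight $\chi$ at $\alpha$, and its class $\gamma$ satisfies $Q^\gamma = \prod_{i \,:\, a \in A_i,\, b \notin A_i} q_i$. For $k \ge 1$ put
\[
z_{\chi,k} = \frac{\lambda_b - \lambda_a}{k}, \qquad\qquad C^\alpha_{\chi,k} = \frac{Q^{k\gamma}}{\prod_{w \in \Delta_\alpha} (w)_{k c_w}}.
\]
The points $z_{\chi,k} \in \KK$ are distinct. The only linear factor of $C^\alpha_{\chi,k}$ that is not invertible at $z_{\chi,k}$ is $\chi + kz$, which occurs once, in the denominator.

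\begin{proposition} \label{prop:criterion}
Let $\bff$ be a series with coefficients in $H^\bullet_\TT(Y)(\!(z^{-1})\!)$ such that $\bff - z$ has positive order. Suppose that each $\bff^\alpha = \iota_\alpha^* \bff$ is rational in $z$, and that:
\begin{itemize}
\item[(a)] the Laurent expansion of $\bff^\alpha$ at $z=0$ lies on $\cL_\alpha$;
\item[(b)] the poles of $\bff^\alpha$ other than $0$ and $\infty$ are among the $z_{\chi,k}$ with $\chi \in \Delta_\alpha$ and $k \ge 1$, and $\bff^\alpha - C^\alpha_{\chi,k} \bff^{\alpha'}$ is regular at $z_{\chi,k}$.
\end{itemize}
Then $\bff \in \cL_Y^\TT$.
\end{proposition}

\begin{proof}
Let $\cJ = \cJ(\bt) \in \cL_Y^\TT$, where $\bt = [\bff]_+ - z$. We show by virtual localization that $\cJ$ satisfies (a) and (b), and then that $\bff = \cJ$.

The $\TT$-weights of $N_\alpha$ are pairwise non-proportional. So a fixed stable map consists of subcurves mapping to fixed sections and of \emph{edges}. An edge of type $(\chi,k)$ is a $k$-fold cover of one of the curves above, totally ramified over both ends. By the normalization sequence, the contribution of a fixed locus factorises when the curve is cut at a node on an edge. If the node maps to the section $\alpha$, then the two pieces are glued along the diagonal of $X$ and the node contributes $e_\TT(N_\alpha)/(-\psi - \psi')$, where $\psi$ and $\psi'$ are the cotangent classes of its branches. Applying $\iota_\alpha^*$ to \eqref{eq:cone} selects the fixed loci on which the marked point $p_0$ maps to the section $\alpha$, and gives a further factor $e_\TT(N_\alpha)$.

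Suppose first that $p_0$ lies on an edge $\Sigma$ of type $(\chi,k)$, so that $\psi_0 = -\chi/k$. Such edges form a gerbe of order $k$ over $X$. Let $\Theta$ be the relative tangent bundle of $\pi$, and put $\zeta = e^{-\chi/k}$. Localization on $\Sigma$ gives
\[
\ch \big( R\Gamma(\Sigma, \Theta) - N_\alpha \big)
= \sum_{w \in \Delta_\alpha} \left( \frac{e^w}{1 - \zeta} + \frac{e^{w'}}{1 - \zeta^{-1}} - e^w \right)
= \sum_{w \in \Delta_\alpha} e^w \, \zeta \, \frac{1 - \zeta^{k c_w}}{1 - \zeta}.
\]
The moving part of this class therefore has Euler class $(\chi + kz)^{-1} \prod_w (w)_{k c_w}$, evaluated at $z = -\chi/k$. The omitted zero weight accounts for the rotation of $\Sigma$, and $R\Gamma(\Sigma, \pi^* TX)$ has no moving part. The other end of $\Sigma$ is an unmarked smooth point, a marked point, or a node. These cases contribute respectively the three summands of \eqref{eq:cone}, restricted to $\alpha'$ and evaluated at $z = -\chi/k$, which is the tangent weight of $\Sigma$ at that end. The gerbe and the marked point $p_0$ contribute $1/(k(z - \psi_0)) = 1/(\chi + kz)$. In total these loci contribute
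\begin{equation} \label{eq:edge}
\Psi^\alpha_{\chi,k}(z) = \frac{1}{\chi + kz} \Big[ (\chi + kz) \, C^\alpha_{\chi,k} \, \cJ^{\alpha'} \Big]_{z = -\chi/k}
\end{equation}
to $\cJ^\alpha$.

Otherwise $p_0$ lies on a maximal connected subcurve that maps to the section $\alpha$. This is a stable map to $X$, and its deformations normal to the section give the twist that defines $\cL_\alpha$. Each of its other special points is either a marked point, which contributes $\bt^\alpha(-\psi)$, or the point of attachment of an edge, which together with everything beyond it contributes $\Psi^\alpha_{\chi,k}(-\psi)$. Here $\psi_0$ is nilpotent, so these loci contribute a polynomial in $1/z$.

Thus $\cJ^\alpha$ is rational, and its expansion at $z=0$ is the point of $\cL_\alpha$ with input $\bt^\alpha + \sum_{\chi,k} \Psi^\alpha_{\chi,k}$. This is (a). Its other finite poles are those of the $\Psi^\alpha_{\chi,k}$. In particular $\cJ^{\alpha'}$ is regular at $z_{\chi,k}$ for $\chi \in \Delta_\alpha$, and \eqref{eq:edge} gives (b).

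Finally, suppose that $\bff$ and $\cJ$ agree in orders less than $N$, and consider a coefficient of order $N$ in $\bff^\alpha - \cJ^\alpha$. It has no finite non-zero pole, by (b), because $C^\alpha_{\chi,k}$ has positive order. It has no pole at $0$, by (a), because each term in the sum in \eqref{eq:cone} has $\beta \ne 0$ or $p \ge 2$. It vanishes at $\infty$ by the choice of $\bt$. So it is zero, and $\bff = \cJ$ by induction.
\end{proof}

\section{The Correspondence for Flag Bundles}

\begin{theorem} \label{thm:P}
For every $P$, the series $I_P$ lies on $\cL_Y$.
\end{theorem}

We will check that the restrictions $I^\alpha = \iota_\alpha^* I_P^\TT$ satisfy the two conditions of Proposition~\ref{prop:criterion}. This gives $I_P^\TT = \cJ([I_P^\TT]_+ - z)$. Both sides are defined in $H^\bullet_\TT(Y)$ without inverting the $\lambda_a$, so the theorem follows on setting $\lambda = 0$.

\subsection{The poles away from zero} \label{sec:poles}
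Treat $x_1, \dots, x_n$ as indeterminates. Fix a $W$-invariant polynomial $\phi$ in the $H_{i,j}$ with $i \le \ell$. For any $m \in \ZZ^n$, whether or not it comes from a curve class on $X$, set
\[
\Phi^\alpha_m(x) = \sum_{d \,:\, d_{\ell+1,a} = m_a} q^{|d|} \, \phi(H + dz) \, h_d \, \Big|_{H_{i,a} = x_a}.
\]
By \S\ref{sec:fixed} each coefficient is a finite sum, whose denominators are products of $z$ and of linear forms $x_a - x_b + cz$ with $a \neq b$ and $c \in \ZZ$.

\begin{lemma} \label{lem:key}
Let $m \in \ZZ^n$.
\begin{enumerate}
\item If $\alpha'$ is obtained from $\alpha$ by exchanging $a$ and $b$, then $\Phi^\alpha_m$ and $\Phi^{\alpha'}_m$ are regular along the hyperplane $x_a = x_b$, and they agree there.
\item For every $v \in \ZZ^n$,
\begin{equation} \label{eq:shift}
\Phi^\alpha_m(x) = U^\alpha_v \, \Phi^\alpha_{m-v}(x + vz), \qquad \text{where} \quad
U^\alpha_v = \frac{\prod_{i \le \ell} \prod_{a \in A_i} q_i^{v_a}}{\prod_{w \in \Delta_\alpha} (w)_{w(v)}}.
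\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:orbit}, each $W$-orbit contributes an invariant function of $H$ whose denominator does not vanish identically when $H_{i,c} = x_c$ for all $i, c$ and $x_a = x_b$. On this hyperplane the substitutions for $\alpha$ and $\alpha'$ coincide up to $W$. This proves (1).

For (2), write $d_{i,a} = v_a + \tilde{d}_{i,a}$ for all $i \le \ell+1$ and $a \in A_i$. The arrays $d$ and $\tilde{d}$ have the same $\nu_{i,a}$, and $x_a + d_{i,a} z = (x_a + v_a z) + \tilde{d}_{i,a} z$. By \eqref{eq:cocycle}, each factor $(x_a - x_b)_{d_{i,a} - d_{i',b}}$ in \eqref{eq:halpha} is $(x_a - x_b)_{v_a - v_b}$ times the corresponding factor of $h^\alpha_{\tilde{d}}(x + vz)$. The extra factors with $b \in A_i$ cancel, and the rest form the denominator of $U^\alpha_v$.
\end{proof}

\begin{proposition} \label{prop:b}
The series $I^\alpha$ satisfy condition (b).
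\end{proposition}

\begin{proof}
The coefficient in $I^\alpha$ of $Q^D$ times a monomial in $\tau$ and $s$ is a finite linear combination of series $\Phi^\alpha_m$, for various $\phi$, with coefficients in $H^\bullet(X)[z,z^{-1}]$ that do not depend on $\alpha$. So it is enough to check (b) for the $\Phi^\alpha_m$. After we put $x_a = \lambda_a + \bar{x}_a$, a finite non-zero pole can only be a point $z_{\chi,k}$ with $\chi = x_a - x_b$ and $k \ge 1$, and every linear form in the denominators other than $\pm(\chi + kz)$ is invertible at that point. We may therefore keep the $x_a$ as indeterminates and work along the hyperplane $\chi + kz = 0$.

Let $v$ be $k$ times the $a$th basis vector of $\ZZ^n$. The shift $x \mapsto x + vz$ takes this hyperplane to $x_a = x_b$. So by Lemma~\ref{lem:key},
\[
\Phi^\alpha_m / U^\alpha_v \quad \text{and} \quad \Phi^{\alpha'}_m / U^{\alpha'}_v \quad \text{are regular and equal along $\chi + kz = 0$.}
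\]
The factor $(w)_{w(v)}$ has a simple zero along the hyperplane if $w = \chi$, and is invertible there otherwise. This includes the case $w = -\chi$, since $(-\chi)_{-k}^{-1} = \prod_{c=0}^{k-1} (-\chi - cz)$. Hence $\Phi^\alpha_m$ is regular if $\chi \notin \Delta_\alpha$. If $\chi \in \Delta_\alpha$ then $U^\alpha_v$ has a simple pole, and both $\Phi^{\alpha'}_m$ and
\[
\Phi^\alpha_m - \big(U^\alpha_v / U^{\alpha'}_v\big) \, \Phi^{\alpha'}_m
\]
are regular. As $w(v) = k c_w + w'(v)$, equation \eqref{eq:cocycle} gives
\[
\frac{U^\alpha_v}{U^{\alpha'}_v} = Q^{k\gamma} \prod_{w \in \Delta_\alpha} \frac{(w')_{w'(v)}}{(w)_{w(v)}}
= C^\alpha_{\chi,k} \prod_{w \in \Delta_\alpha} \frac{(w')_{w'(v)}}{(w + k c_w z)_{w'(v)}}.
\]
On the hyperplane $w + k c_w z = w'$, and $(w')_{w'(v)}$ is invertible because $w' \ne \chi$. So the last product equals $1$ there, and $U^\alpha_v / U^{\alpha'}_v - C^\alpha_{\chi,k}$ is regular. This proves (b).
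\end{proof}

\subsection{The expansion at zero}

\begin{proposition} \label{prop:a}
The series $I^\alpha$ satisfy condition (a).
\end{proposition}

\begin{proof}
We work over $\KK$ and build $I^\alpha$ from $J$ one factor at a time. Introduce variables $y_{i,a}$ for $i \le \ell$ and $a \in A_i$. By Lemma~\ref{lem:flow},
\[
e^{\sum y_{i,a}/z} J = \sum_{D} \sum_{\nu \ge 0} Q^D J_D \prod_{i,a} \frac{y_{i,a}^{\nu_{i,a}}}{\nu_{i,a}! \, z^{\nu_{i,a}}}
\]
lies on $\cL_X$. Index its terms by degrees $\bd$, as in \S\ref{sec:fixed}. By \eqref{eq:divisor}, the commuting operators
\[
z \partial_\rho \qquad \text{and} \qquad \widehat{H}_{i,a} = z \partial_{\bar{x}_a} + \sum_{i' = i}^{\ell} z \, y_{i',a} \frac{\partial}{\partial y_{i',a}} \quad (i \le \ell+1, \ a \in A_i)
\]
multiply the term of degree $\bd$ by $\rho + \langle \rho, D\rangle z$ and by $\bar{x}_a + d_{i,a} z$ respectively.

Take a new variable $\epsilon_{ab}$ for each ordered pair $a \ne b$, and write $g_{ab} = g_{\epsilon_{ab}}$. Let $\widehat{P}$ be $P$ with $H_{i,a}$ replaced by $\lambda_a + \widehat{H}_{i,a}$ and $\rho$ replaced by $z \partial_\rho$. Apply Lemma~\ref{lem:flow} again, with
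\[
R = \widehat{P} + \sum_{i=1}^{\ell} \sum_{a \in A_i} \Bigg( \sum_{b \in A_i \setminus \{a\}} g_{ab}\big(\widehat{H}_{i,a} - \widehat{H}_{i,b}\big) - \sum_{b \in A_{i+1} \setminus \{a\}} g_{ab}\big(\widehat{H}_{i,a} - \widehat{H}_{i+1,b}\big) \Bigg),
\]
and then multiply by $\prod e^{g_{ab}(\bar{x}_a - \bar{x}_b)/z}$, the product being over $x_a - x_b \in \Delta_\alpha$. By Theorem~\ref{thm:QRR}, the result lies on the cone twisted by the summands $L_a^\vee \otimes L_b$ of $N_\alpha$ and the classes $\bc_{\epsilon_{ab}}^{-1}$. By \eqref{eq:g}, the result is
\[
\sum_{\bd} Q^D y^\nu J_D \, h^\alpha_d \, e^{P_\bd/z} \Big|_{H_{i,a} = x_a}
\]
with each factor $(x_a - x_b)_m$ in \eqref{eq:halpha} replaced by $\epsilon_{ab}^m (\epsilon_{ab}^{-1} + \bar{x}_a - \bar{x}_b)_m$.

This series equals $z$ when $Q$, $\tau$, $s$ and $y$ vanish. Since the $\bar{x}_a$ are nilpotent, its coefficient of any monomial in $Q$, $\tau$, $s$, $y$ and $z^{\pm 1}$ is a polynomial in the $\epsilon_{ab}$. Since the $\psi$-classes are nilpotent, each equation of the twisted cone involves finitely many of these coefficients. We may therefore set $\epsilon_{ab} = 1/(\lambda_a - \lambda_b)$. Each modified factor then becomes $\epsilon_{ab}^m$ times the expansion of $(x_a - x_b)_m$ at $z=0$.

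The powers $\epsilon_{ab}^m$ combine to give $\prod_{x_a - x_b \in \Delta_\alpha} (\lambda_a - \lambda_b)^{\langle \bar{x}_a - \bar{x}_b, D\rangle}$ times a multiplicative function of $\nu$. The first of these is removed by the rescaling \eqref{eq:rescale}, which also turns the twist into the inverse equivariant Euler class of $N_\alpha$. The second is removed by rescaling the $y_{i,a}$. Finally substitute $Q^{\iota_{\alpha *} D}$ for $Q^D$ and $q_{i,a}$ for $y_{i,a}$. By \eqref{eq:novikov}, the resulting point of $\cL_\alpha$ is the expansion of $I^\alpha$ at $z=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:P}.

\subsection{The Correspondence with bundles}

\begin{corollary} \label{cor:twisted}
For every tautological bundle $F$, the series $I^F$ lies on $\cL_{F_\mu}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:P} with $P = t + \sum_f g_\epsilon(f)$, where $f$ runs over the Chern roots of $F$. This is $W$-invariant whether or not $F$ splits. By Theorem~\ref{thm:QRR} and \eqref{eq:g},
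\[
\prod_f e^{-g_\epsilon(f)/z} \cdot I_P = \sum_{\bd} Q^D q^{|d|} \, e^{t/z + \langle t, \bd\rangle} J_D \, h_d \ \epsilon^{\langle c_1(F), \bd\rangle} \prod_f (\epsilon^{-1} + f)_{\langle f, \bd\rangle}
\]
lies on the $(F, \bc_\epsilon)$-twisted cone. Now apply \eqref{eq:rescale} with $\kappa = \mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (2) is Corollary~\ref{cor:twisted} with $J = J_X$ and $F = V^G$.

For part (1), recall that $\Fl(E)_T$ is the quotient by $T$ of the space of sequences of maps $\CC^{r_1} \to \dots \to \CC^{r_\ell} \to E_p$, with $p \in X$, in which no map kills a standard basis vector. It is therefore a tower of split projective bundles. Starting from $\mathcal{S}_{\ell+1,a} = L_a$, one chooses in turn, for $i = \ell, \dots, 1$ and $1 \le j \le r_i$, a line $\mathcal{S}_{i,j} \subset \bigoplus_{j'} \mathcal{S}_{i+1,j'}$, and $H_{i,j} = c_1(\mathcal{S}_{i,j}^\vee)$.

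Begin with $J_X$ and apply Corollary~\ref{cor:twisted} to each projective bundle in turn, with $F = 0$ at all stages but the last and $F = V^T$ at the last. The output of each stage satisfies the Divisor Equation in its new variables $t$, because of the factor $e^{t/z + \langle t, \bd\rangle}$, so it can serve as $J$ for the next stage. Stage $(i,j)$ contributes the factor $\prod_{j'} (H_{i,j} - H_{i+1,j'})_{d_{i,j} - d_{i+1,j'}}^{-1}$. On setting the variables $t$ of the earlier stages to zero we obtain $I_{V^T_\mu}$, which therefore lies on $\cL_{V^T_\mu}$ and satisfies the Divisor Equation. When $t \in \fh^W$ the group $W$ permutes its terms, so it is Weyl-invariant.
\end{proof}

\section{Blow-Ups}

For completeness we recall how the application in~\cite{CLS} follows. Let $Z \subset X$ be the zero locus of a regular section $\varphi$ of $E = L_0 \oplus \dots \oplus L_r$, and let $S$ be the tautological subbundle on $\Gr(r, E^\vee)$.

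\begin{proposition}[{\cite[Theorem~1.1]{CLS}}]
The image of $\pi^* \varphi$ in $S^\vee$ is a regular section, and its zero locus is $\Bl_Z X$.
\end{proposition}

\begin{proof}
Taking annihilators identifies $\Gr(r, E^\vee)$ with the bundle of lines $\PP(E)$, and $S^\vee$ with $\pi^* E / \cO(-1)$. In local homogeneous coordinates $u_i$ the zero locus has equations $\varphi_i u_j = \varphi_j u_i$. These define the blow-up, because the $\varphi_i$ form a regular sequence along $Z$~\cite[Lemma~A.6.1]{Fulton}. The codimension is thus $r$, the rank of $S^\vee$, so the section is regular.
\end{proof}

Suppose that $Z$ is smooth and that the $L_a$ are convex, so that $S^\vee$ is convex. By \S\ref{sec:fixed}, only degrees with $d_{1,j} \ge \min_a \langle c_1(L_a), D\rangle \ge 0$ contribute to $I_{\GM}$ for $V^G = S^\vee$. This series is therefore polynomial in $\mu$. For a convex bundle, setting $\mu = 0$ and restricting to the smooth zero locus of a regular section takes such points of the twisted cone to points of the cone of the zero locus, with Novikov variables pushed forward to the ambient space~\cite[Theorem~1.1]{Coates}. So the restriction of $I_{\GM}|_{\mu=0}$ lies on the cone of $\Bl_Z X$.

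\section{An Example} \label{sec:example}

The following case illustrates the cancellations that Lemma~\ref{lem:key} accounts for. Take $X$ to be a point, $Y = \Fl(1,2;3)$, $A_1 = \{1\}$, $A_2 = \{1,2\}$ and $\phi = 1$, and write $x_{ab} = x_a - x_b$. The coefficient of $q_1^2 q_2^2$ in $\Phi^\alpha_0$ comes from the arrays with $d_{1,1} = 2$ and second row $(2,0)$, $(1,1)$ or $(0,2)$. It is
\begin{multline*}
\frac{1}{2 z^2 \, x_{12} (x_{12} + z)^2 (x_{12} + 2z) \, (x_{13})_2}
+ \frac{1}{z^3 (x_{12} + z)^2 (z - x_{12}) (x_{13} + z)(x_{23} + z)} \\
- \frac{1}{4 z^4 \, x_{12} (z - x_{12}) \, (x_{23})_2}
\ = \ \frac{(x_{13} + 3z)(x_{13} + 4z)}{4 z^4 \, (x_{12})_2 \, (x_{23})_2 \, (x_{13})_2}.
\end{multline*}
The pole along $x_{12} = 0$ cancels by symmetry. The shifts $v = (0,1,0)$ and $v = (1,0,0)$ explain why the pole along $z = x_{12}$ cancels too, and why the double pole along $x_{12} + z = 0$ becomes simple. Along $x_{13} + 2z = 0$ the sum has the same polar part as $1/\big((x_{12})_2 (x_{23})_2 (x_{13})_4\big)$, which is the coefficient of $q_1^2 q_2^2$ in $C^\alpha_{x_{13},2}$.

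\end{document}
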